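# Sharp front asymptotics for the non-local Fisher–KPP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=u_{xx}+u(1-\phi*u)$ with step-like initial data. We prove that Bramson's delay $\frac32\log t+O(1)$ occurs if and only if $\phi$ has a finite second moment, and that the front has bounded width whenever $\phi$ has a polynomially bounded tail. For kernels decaying like $|x|^{-r}$, $1<r\le3$, we identify the exact leading coefficient of the delay under a stability condition, which holds for all positive definite kernels. For $2<r\le3$ we then locate the front up to $O(1)$.

## 1. Introduction and results

Consider
$$u_t=u_{xx}+u(1-\phi*u),\qquad u(0,\cdot)=u_0. \tag{1.1}$$
Throughout, $\phi$ is an even probability density with $\phi\ge\sigma\mathbf 1_{[-\sigma,\sigma]}$ for some $\sigma>0$. The datum $u_0\ge0$ is bounded, vanishes on $[0,\infty)$, and satisfies $\liminf_{x\to-\infty}u_0>0$. Then $M:=\sup u<\infty$ by [HR, Theorem 1.2]. We write
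$$\Phi(x)=\int_x^\infty\phi .$$
With $m(t)=2t-\frac32\log t$, we say that $u$ has the *Bramson delay* if
$$\liminf_{t\to\infty}\inf_{x\le m(t)}u(t,x)>0,\qquad \lim_{R\to\infty}\limsup_{t\to\infty}\sup_{x\ge m(t)+R}u(t,x)=0 .$$

### Previous results

Bramson [B] proved this delay for the local equation. For (1.1), Hamel and Ryzhik [HR] showed that the front is at $2t+o(t)$. Penington [P] found the delay $(\frac32+o(1))\log t$ for light tails, and $t^{(3-r)/(1+r)+o(1)}$ when $\Phi\asymp x^{1-r}$ with $1<r<3$.

The best results I know for (1.1) are those of Bouin, Henderson and Ryzhik [BHR, Theorem 1.1]:

- If $\Phi=O(x^{1-r})$ for some $r>3$, then $u$ has the Bramson delay.
- If $\Phi\asymp x^{-2}$, the delay lies between $s\log t$ and $S\log t$, for unspecified $S>s>\frac32$.
- If $\Phi\asymp x^{1-r}$ with $1<r<3$, the delay lies between two unspecified multiples of $t^{(3-r)/(1+r)}$.

Bouin and Henderson [BH] later treated the *local* model $u_t=u_{xx}+u(1-A\log(\nu/u)^{1-r})$. Unlike (1.1), it has a comparison principle. They obtained the delay $(1+\sqrt{A+1/4})\log t+O(1)$ for $r=3$. For $r<3$ they obtained the leading term, with a coefficient defined implicitly by an ODE.

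### New results

**Theorem 1 (bounded width).** *Suppose $\Phi(x)=O(x^{-a})$ for some $a>0$. There are $\delta>0$ and $X\in C^1[2,\infty)$ with bounded derivative such that, for every $\lambda\in(0,1)$ and $t\ge2$,*
$$u(t,x)\ge\delta\quad(x\le X(t)),\qquad u(t,x)\le C_\lambda e^{-\lambda(x-X(t))}\quad(x\in\mathbb R). \tag{1.2}$$

Thus the *delay* $d(t):=2t-X(t)$ is well defined up to $O(1)$.

**Theorem 2 (exact criterion).** *The solution has the Bramson delay if and only if $\int x^2\phi(x)\,dx<\infty$. More precisely:*

*(a) If $\int x^2\phi=\infty$, then $\sup_{x\ge m(t)-R}u(t,x)\to0$ for every $R$.*

*(b) If $\Phi=O(x^{-2})$ and $I(t)=\int_0^{\sqrt t}x\Phi(x)\,dx$, there are $c,C>0$ with*
$$cI(t)-C\le d(t)-\tfrac32\log t\le CI(t)+C .$$

For $1<r\le3$ put
$$\alpha=r-1,\qquad \gamma=\frac2{1+r},\qquad\beta=\frac{3-r}{1+r},\qquad \mu=\frac{\min(1,\alpha)}2 .$$
For $A>0$ define
$$D_A(t)=\begin{cases}\big(1+\sqrt{A+1/4}\,\big)\log t,& r=3,\\[2pt] \Theta_rA^\gamma t^\beta+(1-\beta/2)\log t,&r<3,\end{cases}\qquad 
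\Theta_r=\frac1\beta\left(\frac{\sqrt\pi\,\Gamma(\frac1\alpha+\frac12)}{\Gamma(\frac1\alpha)}\right)^{1-\beta}.$$
With $\hat\phi(\xi)=\int\phi(x)e^{-i\xi x}dx$, our stability condition is
$$\hat\phi(\xi)+\xi^2/M^2>0\quad\text{for all }\xi\in\mathbb R. \tag{S}$$
It holds for every $u_0$ if $\hat\phi\ge0$.

**Theorem 3 (sharp delay).** *Suppose $\phi(x)\sim\alpha Ax^{-r}$ as $x\to\infty$, with $1<r\le3$ and $A>0$.*

*(a) Without further assumptions, $(1-o(1))D_A(t)\le d(t)\le(1+o(1))D_{MA}(t)$.*

*(b) Under (S), $d(t)\sim D_A(t)$.*

*(c) Under (S), if also $\Phi(x)=Ax^{-\alpha}(1+O(x^{-\mu}))$, then*
$$X(t)=2t-D_A(t)+\begin{cases}O(1),&2<r\le3,\\ O(\log t),&r=2,\\ O\big(t^{(4-2r)/(1+r)}\big),&1<r<2.\end{cases}$$

For example, $\phi=\frac{r-1}2(1+|x|)^{-r}$ has $\hat\phi\ge0$ by Pólya's criterion, so (c) applies with $A=\frac12$. For $r=3$ it gives $X(t)=2t-(1+\frac{\sqrt3}2)\log t+O(1)$.

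For $r<3$, part (c) is more precise than what [BH] gives even for the local model. We do not determine the exact coefficient when (S) fails, and we do not reach $O(1)$ precision when $r\le2$.

**Method and credit.** Theorem 1 and an entropy estimate show that $\phi*u$ is close to $\Phi(x-X(t))$ ahead of the front. This gives a linear problem, which we treat with a WKB approximation. A concave-majorant argument then removes the dependence on the unknown $X$.

The use of a linear half-line problem goes back to [HNRR]. The self-similar Hamilton–Jacobi equation and the explicit solution for $r=3$ appear in [BH]. The entropy is the one used in [BNPR, Po]. Related stretched-exponential decay for Schrödinger operators was found by Yafaev [Y].

## 2. Preliminaries

Constants $c,C>0$ may depend on $\phi$, $u_0$ and fixed parameters. Put $V=\phi*u\in[0,M]$. By parabolic regularity, $u_x,u_{xx},u_t$ are bounded for $t\ge1$. If $\mathsf g_s$ is the heat kernel, then
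$$e^{-Ms}\,\mathsf g_s*u(t)\le u(t+s)\le e^s\,\mathsf g_s*u(t). \tag{2.1}$$
The parabolic Harnack inequality gives
$$u(t,x)\le C_R\,u(t+1,x')\qquad(t\ge1,\ |x-x'|\le R). \tag{2.2}$$
By (2.1) with $s=1$ and Cauchy–Schwarz, $u(t,x+y)\le Ce^{y^2/4}u(t,x)^{1/2}$ for $t\ge1$, as in [BHR]. Since also $u\le M$, for each $\varepsilon>0$ there is $\delta_\varepsilon>0$ such that
$$t\ge1,\ u(t,x)\le\delta_\varepsilon\ \Longrightarrow\ V(t,x)\le\varepsilon. \tag{2.3}$$

The next lemma is a variant of the spreading estimates of [HR, P].

**Lemma 2.1.** *For $0<v<2$ there are $c_v,\kappa>0$ such that*
$$u(t+s,x')\ge c_v\min\{1,e^{\kappa s}u(t,x)\}\qquad(t,s\ge1,\ |x'-x|\le vs).$$

*Proof.* Choose $\varepsilon,R$ with $\kappa:=1-\varepsilon-v^2/4-\pi^2/(4R^2)>0$, and let $v'=(x'-x)/s$. For $\tau\ge1$ and $|\xi|\le R$ set
$$\underline u(t+\tau,x+v'\tau+\xi)=c_v\min\{1,e^{\kappa\tau}u(t,x)\}\,e^{-v'\xi/2}\cos\frac{\pi\xi}{2R}.$$
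Then $\underline u_t-\underline u_{xx}\le(1-\varepsilon)\underline u$. For small $c_v$ we have $\underline u\le\delta_\varepsilon$, and $\underline u\le u$ at $\tau=1$ by (2.2). Wherever $u<\underline u$, (2.3) gives $u_t-u_{xx}\ge(1-\varepsilon)u$. The maximum principle yields $\underline u\le u$. Take $\tau=s$ and $\xi=0$. ∎

Since $\inf_{x\le0}u(1,x)>0$, it follows that
$$\inf\{u(t,x):t\ge2,\ x\le v(t-1)\}>0\qquad(0<v<2). \tag{2.4}$$

**Moving frames.** Given a $C^1$ function $\ell(t)$, set
$$y=x-2t+\ell(t),\qquad z(t,y)=e^{x-2t}u(t,x),\qquad V_\ell(t,y)=V(t,x).$$
Then $u=e^{\ell-y}z$ and
$$\mathcal Lz:=z_t-z_{yy}+\ell'z_y+V_\ell z=0. \tag{2.5}$$
We regard $V_\ell$ as a given bounded coefficient, so $\mathcal L$ obeys the comparison principle.

Comparison with the heat equation in the frame $\ell=0$ shows that $z$ is bounded. Choose $R_0$ with $\int_{-R_0}^0u_0>0$. The same comparison, from both sides, gives for each fixed $t$
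$$\Big|\log z(t,y)+\frac{y^2}{4t}\Big|\le\frac{|\ell(t)|+R_0}{2t}\,y+O(1)\qquad(y\to\infty). \tag{2.6}$$

## 3. Proof of Theorem 1

We may assume $a<1$.

**Lemma 3.1.** *For $\lambda\in(0,1)$ and all sufficiently small $\delta>0$ there is $K$ with the following property. If $t\ge2$ and $u(t,x)\le\delta$, then $u(t,x+\xi)\le Ke^{-\lambda\xi}$ for all $\xi\ge0$.*

*Proof.* Fix $2\lambda<v_1<v_2<v_3<v<2$. Take $\delta$ smaller than $c_v$ and than the infimum in (2.4). Then $x>v(t-1)$. Put $U(s,\xi)=u(t-s,x+\xi)$ for $0\le s\le t-1$.

*Step 1: competition is weak in a backward cone.* Lemma 2.1 and $\delta<c_v$ give $U(s,\xi)\le e^{-\kappa s}$ for $s\ge1$ and $|\xi|\le vs$. For $s\ge 1$ and $|\xi|\le v_3s$, it follows that $V(t-s,x+\xi)\le e^{-\kappa s}+2M\Phi((v-v_3)s)$. Hence
$$V(t-s,x+\xi)\le C(1+s)^{-a}\qquad(0\le s\le t-1,\ |\xi|\le v_3s). \tag{3.1}$$

*Step 2: a sharper backward bound.* We claim that
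$$U(s,\xi)\le C\exp\Big(-s+\frac{\xi^2}{4s}+Cs^{1-a}\Big)\qquad(0<s\le t-1,\ |\xi|\le v_1s). \tag{3.2}$$
This is trivial for bounded $s$. For large $s$, let $s'=s-1$ and $|\xi'-\xi|\le1$. Then $|\xi'|\le v_2s'$, and $U(s',\xi')\ge cU(s,\xi)$ by (2.2).

Let $B$ be the Brownian bridge from $0$ to $\xi'$ in time $s'$, for the generator $\partial^2$. We have $|\mathbb EB_\tau|\le v_2\tau$ and $\operatorname{Var}B_\tau\le2\tau$, so $\mathbb P(|B_\tau|>v_3\tau)\le C/(1+\tau)$. By (3.1),
$$\mathbb E\int_0^{s'}V(t-\tau,x+B_\tau)\,d\tau\le Cs^{1-a}.$$
The Feynman–Kac formula and Jensen's inequality give
$$\delta\ge U(0,0)\ge\int_{|\xi'-\xi|\le1}\frac{e^{s'-\xi'^2/(4s')-Cs^{1-a}}}{\sqrt{4\pi s'}}\,U(s',\xi')\,d\xi' .$$
Since $\xi'^2/s'=\xi^2/s+O(1)$ and $\log s\le Cs^{1-a}$, this proves (3.2).

*Step 3: a curved barrier.* Define $\rho$ by $\rho(0)=0$ and $\rho'(s)=v_1-(v_1-2\lambda)(1+s)^{-\epsilon}$, where $\epsilon=a/3$. Then
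$$\int_0^s\rho'^2-\frac{\rho(s)^2}s\sim(v_1-2\lambda)^2\Big(\frac1{1-2\epsilon}-\frac1{(1-\epsilon)^2}\Big)s^{1-2\epsilon}\gg s^{1-a}. \tag{3.3}$$
On $\xi\ge-\rho(s)$ let
$$\overline U(s,\xi)=K\exp\Big(-s-\frac{\rho'(s)}2(\xi+\rho(s))+\frac14\int_0^s\rho'^2\Big).$$
It satisfies
$$-\overline U_s-\overline U_{\xi\xi}-\overline U=\tfrac12\rho''(\xi+\rho)\overline U\ge0,$$
whereas $-U_s-U_{\xi\xi}-U\le0$. For large $K$, (3.2) and (3.3) give $U\le\overline U$ on $\xi=-\rho(s)$.

At $s=t-1$, put $\eta=\xi+\rho(s)\ge0$. Then $x+\xi\ge(v-v_1)s+\eta$, so (2.1) gives
$$U\le Ce^{-((v-v_1)s+\eta)^2/4}\le Ke^{-s-\eta}\le\overline U,$$
with $K$ independent of $(t,x)$. Comparison in the original time direction yields $U(0,\xi)\le\overline U(0,\xi)=Ke^{-\lambda\xi}$. ∎

Let $X_\lambda(t)$ be the leftmost point where $u(t,\cdot)=\delta$. It exists by (2.1) and (2.4), and it satisfies (1.2) for this $\lambda$. The two bounds in (1.2) imply $|X_\lambda-X_{1/2}|\le C_\lambda$, so $X_{1/2}$ works for every $\lambda$.

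For $0\le s\le1$, (2.1) gives
$$u(t+s,x)\le Ce^{-(x-X_{1/2}(t))/2},\qquad u(t+s,X_{1/2}(t))\ge c .$$
Hence $|X_{1/2}(t+s)-X_{1/2}(t)|\le C$. We obtain $X$ by interpolating $X_{1/2}$ smoothly between integer times and subtracting a constant. This proves Theorem 1. ∎

By (2.2), $u$ is also bounded below on $\{t\ge3,\ x\le X(t)+R\}$ for each $R$.

## 4. Proof of Theorem 2

**Lemma 4.1.** *Let $T\ge2500$, $\ell_0\in\mathbb R$, and let $\omega$ be continuous with $0\le\omega(t)\le1/t$. Define $j,\ell$ by*
$$tj'+\frac j2=\frac{4t\omega}{25}+\frac4{\sqrt t},\quad j(T)=\frac12;\qquad \ell'=\frac{3(1-j)}{2t}+\omega-t^{-3/2},\quad\ell(T)=\ell_0 .$$
*Then*
$$\Big|\ell(t)-\ell_0-\frac32\log\frac tT-\frac{13}{25}\int_T^t\omega\Big|\le3. \tag{4.1}$$
*Suppose $V_\ell\ge\omega(t)$ for $t\geq T$ and $1\le y\le5\sqrt t$. If*
$$u\le4My\exp\Big(-y-\frac{(1-j)y^2}{4t}\Big)\qquad(y\ge1) \tag{4.2}$$
*holds at $t=T$, then it holds for all $t\ge T$.*

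*Proof.* The right side of the equation for $j$ lies in $[0,\frac14]$. So $0\le j\le\frac12$ and $0\le\ell'\le3/t$. Dividing that equation by $t$ and integrating evaluates $\int j/t$, which gives (4.1).

Let $Z=e^{-\ell}ye^{-(1-j)y^2/(4t)}$. Using $j(1-j)\ge j/2$, we find
$$\begin{aligned}\frac{\mathcal LZ}Z&=-\ell'+\frac{3(1-j)}{2t}+\frac{y^2}{4t^2}\big(tj'+j(1-j)\big)+\ell'\Big(\frac1y-\frac{(1-j)y}{2t}\Big)+V_\ell\\
&\ge\Big[V_\ell-\omega\Big(1-\frac{y^2}{25t}\Big)\Big]+\Big[t^{-3/2}\Big(1+\frac{y^2}t\Big)-\frac{3y}{2t^2}\Big]\ge0 .\end{aligned}$$
At $y=1$ the right side of (4.2) exceeds $M$. Comparison concludes the proof. ∎

Since $u(T,x)\le C_Te^{-x^2/(4T)}$ for $x\ge0$, (4.2) holds at time $T$ when $\ell_0$ is sufficiently negative. We use this in two ways.

**(A)** With $\omega=0$, (4.2) holds for a function $\ell_1(t)=\frac32\log t+O(1)$, and $j(t)\to0$.

**(B)** Suppose that $u\ge c$ on $\{x\le2t-C\sqrt t\}$ for large $t$. Then $V_\ell\ge c\,\Phi(C'\sqrt t)$ for $y\le5\sqrt t$, with some $C'\ge1$, because $\ell\ge\ell_0$. So we may take $\omega=\min\{1/t,c\,\Phi(C'\sqrt t)\}$.

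*Proof of (a).* First suppose that, for some $N$ and all large $t$,
$$\max_{|\xi|\le N\sqrt t}u(t,2t+\xi)\ge e^{-2N\sqrt t}. \tag{4.3}$$
Lemma 2.1 gives $u(t+s,2t)\ge c$ for all $s\ge N'\sqrt t$, with a suitable $N'$. Together with (2.4), this puts us in case (B).

Since $\int x^2\phi=\infty$, we have $\int^\infty\Phi(C'\sqrt t)\,dt=\infty$. Cauchy condensation then gives $\int^\infty\omega=\infty$. Hence $\ell(t)-\frac32\log t\to\infty$, and (4.2) proves (a).

Otherwise, fix $R>0$ and take $N^2=32R$. There are arbitrarily large times $T$ at which (4.3) fails. We restart Lemma 4.1 at such a time, with $\omega=0$ and $\ell_0=\ell_1(T)+R$. We must check (4.2) at time $T$.

For $x\le2T+N\sqrt T$ and $y\ge1$, we have $|x-2T|\le N\sqrt T$. The right side of (4.2) is then at least $e^{-N\sqrt T-O(\log T)}$, while $u\le e^{-2N\sqrt T}$.

For $x\ge2T+N\sqrt T$, use (A) with $j(T)\le\frac14$. Writing $y_1=x-2T+\ell_1(T)$, it suffices that
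$$\frac{3y_1^2}{16T}-\frac{(y_1+R)^2}{8T}\ge R.$$
This holds for large $T$ by the choice of $N$.

Thus (4.2) holds for $t\ge T$ with $\ell(t)\ge\frac32\log t+R-C$, where $C$ does not depend on $R$. Since $R$ is arbitrary, (a) follows. ∎

*Proof of (b).* By (A), $d(t)\ge\ell(t):=\frac32\log t-C$. By (1.2),
$$V_\ell(t,y)\le\overline W(y):=M\Phi(y/2)+Ce^{-y/4}\qquad(y\ge0).$$
The function $\tilde z=z\exp(-\ell'y/2+\frac14\int_2^t\ell'^2)$ satisfies, for $y>0$,
$$\tilde z_t=\tilde z_{yy}-(V_\ell+\ell''y/2)\tilde z\ge\tilde z_{yy}-\overline W\tilde z.$$

Let $\mathsf p_s$ be the Dirichlet heat kernel of $(0,\infty)$. For $\eta\in[1,2]$ and $t\ge1$, its explicit formula gives
$$\mathsf p_t(\eta,1)\asymp t^{-3/2},\qquad\int_0^\infty\mathsf p_s(\eta,y)\,ds\le2,\qquad \sup_{t/2\le s\le t}\mathsf p_s(\eta,y)\le Cyt^{-3/2}e^{-y^2/(8t)}.$$
Consider the Brownian bridge from $\eta$ to $1$ in time $t$, conditioned to stay positive. Splitting the time integral at $t/2$, the expected integral of $\overline W$ along it is
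$$\int_0^t\!\!\int_0^\infty\frac{\mathsf p_s(\eta,y)\mathsf p_{t-s}(y,1)}{\mathsf p_t(\eta,1)}\overline W(y)\,dy\,ds\le C\int_0^\infty y\overline We^{-y^2/(8t)}dy\le C(1+I(t)).$$
The last step uses the monotonicity of $\Phi$ and $t\Phi(\sqrt t)\le2I(t)$.

Feynman–Kac and Jensen now give $\tilde z(t+2,1)\ge ct^{-3/2}e^{-CI(t)}$. Hence $u(t,2t-\ell(t)+1)\ge ce^{-CI(t)}$. By (1.2), $d-\ell\le C(1+I)$, which is the upper bound.

In particular $d=O(\log t)$, so (B) applies. Since $\Phi=O(x^{-2})$, we may take $\omega=c\,\Phi(C'\sqrt t)$ with $c$ small. Then $\int_T^t\omega\ge cI(t)-C$, and (4.1)–(4.2) give the lower bound. ∎

If $\int x^2\phi<\infty$, then $\Phi=O(x^{-2})$ and $I$ is bounded. Thus (a), (b) and Theorem 1 give the stated equivalence.

## 5. The competition ahead of the front

From now on, $\phi(x)\sim\alpha Ax^{-1-\alpha}$ with $0<\alpha\le2$.

**Lemma 5.1.** *For $t\ge2$ and large $y$,*
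$$V(t,X(t)+y)\le M\Phi(y)+Cy^{-1-\alpha}. \tag{5.1}$$
*Under (S),*
$$|V(t,X(t)+y)-\Phi(y)|\le Cy^{-\alpha}(y^{-\mu}+e^{-ct}). \tag{5.2}$$

*Proof.* By (1.2), the region to the right of $X(t)$ contributes $O(y^{-1-\alpha})$ to the convolution; split it at $X(t)+y/2$. So, with $f=u-1$,
$$V(t,X+y)=\Phi(y)+\int_0^\infty\phi(y+s)f(t,X-s)\,ds+O(y^{-1-\alpha}). \tag{5.3}$$
This proves (5.1).

Assume (S). The entropy $F=u-1-\log u$ satisfies
$$F_t=F_{xx}-u_x^2/u^2-f\,(\phi*f).$$
For $R\ge2$, let $\chi=\chi_R(x-X(t))$. Here $\chi_R$ is a smooth cutoff supported in $[-R-1,0]$ and equal to $1$ on $[-R,-1]$, with $|\chi_R'|\le2$. Since $\delta\le u\le M$ on the support of $\chi$,
$$H(t):=\int\chi^2F\asymp\|\chi f\|_2^2 .$$
The derivatives $\chi_t,\chi_x$ are bounded and supported on a set of length $2$. Therefore
$$H'\le C-M^{-2}\|(\chi f)_x\|_2^2-\int\chi f\;\phi*(\chi f)-\int\chi f\,\mathcal C,$$
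where
$$\mathcal C(x)=\int\phi(x-x')\big(\chi(x)-\chi(x')\big)f(x')\,dx'.$$
The function $\mathcal C$ is bounded. At a point of $[X-R,X-1]$ at distance $s$ from the nearer endpoint, $|\mathcal C|\le C\Phi(s)$. Thus
$$\int_{\operatorname{supp}\chi}\mathcal C^2\le C\Big(1+\int_0^R\Phi^2\Big)\le CR^{1-2\mu}.$$

By (S) and continuity, $\inf_\xi(\hat\phi+\xi^2/M^2)>0$. Plancherel's identity and Young's inequality give $H'\le-cH+CR^{1-2\mu}$. Since $H(2)\le CR$, Gronwall's lemma and Cauchy–Schwarz yield
$$\frac1R\int_0^R|f(t,X-s)|\,ds\le C(R^{-\mu}+e^{-ct}).$$
Split the integral in (5.3) into $[0,y]$ and the intervals $[2^ky,2^{k+1}y]$, $k\ge0$. Summing gives (5.2). ∎

## 6. An approximate heat kernel

Set
$$q=\begin{cases}\min\{\alpha+\mu,2\},&\alpha<2,\\ 5/2,&\alpha=2,\end{cases}\qquad p=q-\frac\alpha2,\qquad L=t^\gamma,\qquad h(t)=1+\int_1^ts^{-q\gamma}ds .$$
Then
$$t=L^{1+\alpha/2},\qquad\frac\alpha2<p\le\alpha,\qquad p<2,\qquad p\gamma<1,\qquad q\le\alpha+\mu .$$
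We have $p>1$ if $\alpha>1$, and $p=\alpha$ otherwise. Since $q\gamma=1+(p-1)\gamma$, the error term in Theorem 3(c) is exactly $O(h)$. Also $h=o(D_A)$ and $D_A'=O(L^{-p})$.

In this section and the next, $A>0$ is an arbitrary parameter, $W(y)=Ay^{-\alpha}$, and $D=D_A$.

**Lemma 6.1.** *There are a smooth function $Q>0$ and constants $c_1\in(0,1)$, $y_1\geq1$ such that, with $b=Q_y/Q$, the following hold for $t,y\ge1$:*

- **(Q1)** $|Q_t-Q_{yy}+WQ|\le Cy^{-q}Q$.
- **(Q2)** $|b+y/(2t)|\le Cy^{-\alpha/2}$.
- **(Q3)** $b-1/y\ge c_1y^{-\alpha/2}$ *for* $y_1\le y\le c_1L$.
- **(Q4)** $\log Q(t,y)=-D(t)+O(1)$ *for each fixed* $y$.

*Proof.* If $\alpha=2$, take $Q=y^st^{-s-1/2}e^{-y^2/(4t)}$ with $s=\frac12+\sqrt{A+1/4}>1$. It solves $Q_t=Q_{yy}-WQ$, and $b=s/y-y/(2t)$. All four properties follow.

Now let $\alpha<2$ and $n=\frac1\alpha+\frac12>1$, so that $1/n=1-\beta$. For $\zeta>0$ define
$$\tau(\zeta)=\frac1{\alpha\zeta}\int_0^1v^{n-1}\Big(v+\frac{2(1-v)}\zeta\Big)^{n-1}dv .$$
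Differentiating under the integral shows that $\log\tau$, as a function of $\log\zeta$, has first derivative in $[-n,-1]$ and bounded higher derivatives. Its inverse $\Xi:\mathbb R\to\mathbb R$ therefore has $\Xi'\in[-1,-1/n]$ and bounded higher derivatives. Moreover,
$$\tau\asymp\zeta^{-n}\quad(\zeta\to0),\qquad\tau=\frac{1+O(1/\zeta)}{2\zeta}\quad(\zeta\to\infty). \tag{6.1}$$
The second estimate uses $\alpha(2n-1)=2$ and the integrability of $v^{2n-3}$.

Write $\theta=\zeta-1$. For $|\theta|<1$, the substitution $s=1-(1-\theta)v$ gives
$$(1-\theta^2)^n\tau=\frac1\alpha\int_\theta^1(1-s^2)^{n-1}ds. \tag{6.2}$$
Differentiating, and extending to all $\zeta>0$ by analyticity, we obtain
$$\alpha(1-\theta^2)\tau'=(2+\alpha)\theta\tau-1. \tag{6.3}$$

*The phase.* Define $\zeta(t,y)$ by $\tau(\zeta)=t\sqrt W/y$, and put $P=\theta\sqrt W$. By (6.3),
$$P_t+2PP_y=\frac Wy\Big(\frac{1-(2+\alpha)\theta\tau}{\tau'}-\alpha\theta^2\Big)=W'. \tag{6.4}$$
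Thus $E=W-P^2$ satisfies $E_y=P_t$. As $y\to0$ we have $\theta\to-1$, and (6.2) gives
$$tE^n\longrightarrow\frac{A^{1/\alpha}}\alpha\int_{-1}^1(1-s^2)^{n-1}ds=A^{1/\alpha}\frac{\sqrt\pi\,\Gamma(n)}{\Gamma(1/\alpha)} .$$
That is, $E(t,0+)=\beta\Theta_rA^\gamma t^{\beta-1}$. Set
$$S(t,y)=\Theta_rA^\gamma t^\beta+\int_0^yP(t,\eta)\,d\eta .$$
Both $P$ and $P_t$ are $O(\sqrt W)$ near $y=0$, and $\sqrt W$ is integrable there. So $S_t=E$, which means $S_t+S_y^2=W$.

*The amplitude.* Define the Van Vleck amplitude $\mathcal A>0$ by
$$\mathcal A^2=-P_t=\frac{\zeta\sqrt W}t\,\big|\Xi'\big(\log(t\sqrt W/y)\big)\big| .$$
Differentiating (6.4) in $t$ gives $\mathcal A_t+2P\mathcal A_y+P_y\mathcal A=0$. The bounds on $\Xi$ give $|\mathcal A_y|\le C\mathcal A/y$ and $|\mathcal A_{yy}|\le C\mathcal A/y^2$.

*Verification.* Take $Q=\mathcal Ae^{-S}$. Then $Q_t-Q_{yy}+WQ=-\mathcal A_{yy}e^{-S}$, which proves (Q1). Next,
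$$b=(1-\zeta)\sqrt W+O(1/y),\qquad \frac y{2t}=\frac{\sqrt W}{2\tau}.$$
By (6.1), $\zeta-1/(2\tau)$ is bounded, which proves (Q2). If $y\le c_1L$ with $c_1$ small, then $\zeta\le\frac12$, which proves (Q3).

For fixed $y$ we have $S=\Theta_rA^\gamma t^\beta+O(1)$ and $\mathcal A^2\asymp\zeta/t\asymp t^{\beta-2}$. This proves (Q4). ∎

## 7. Barriers

Put $\mathcal E=y^{-q}+L^{-q}$.

**Proposition 7.1.** *Let $\lambda\in(0,1)$, and let $\ell\in C^1[3,\infty)$ satisfy $|\ell'|\le C_0L^{-p}$.*

*(i) If $V_\ell\le W+C\mathcal E$ for large $t$ and $y$, then*
$$\lambda(d-\ell)\le D-\ell+Ch.$$

*(ii) Suppose that $\ell\ge D$. Suppose also that, for large $t$ and $y$, $V_\ell+\Psi_t\ge W-C\mathcal E$, where $\Psi\in C^{1,2}$ satisfies $|\partial_y^k\Psi|\le Cy^{-\alpha-k}$ for $k=0,1,2$. Then*
$$\lambda(\ell-d)\le\ell-D+Ch.$$

*Proof.* In case (ii), replace $Q$ by $Qe^\Psi$. Properties (Q2)–(Q4) persist, with new constants. The additional spatial terms in the equation satisfy
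$$|2b\Psi_y+\Psi_{yy}+\Psi_y^2|\le C\big(y^{-\alpha}/t+y^{-1-3\alpha/2}\big)\le C\mathcal E .$$
Thus, taking the sign $-$ in case (i) and $+$ in case (ii),
$$\pm(Q_t-Q_{yy}+V_\ell Q)\ge-C\mathcal EQ .$$

Let $Z_\pm=Qe^{\pm G}$, where
$$G=K_1L^{-p}y-K_2\int_1^ys^{-p}ds+K_3h(t).$$
We work on $\{t\ge t_0,\ y\ge y_0\}$ and choose large constants in the order $K_1,K_2,y_0,t_0,K_3$. Direct computation gives $\pm\mathcal LZ_\pm/Z_\pm\ge\mathcal N$, where
$$\mathcal N=K_3L^{-q}-K_1L^{-p}\Big(2b+\frac{p\gamma y}t\Big)+K_2y^{-p}\Big(2b-\frac py\Big)-|\ell'b|-|\ell'G_y|-G_y^2-C\mathcal E .$$
Fix $K_1$ so that
$$(1-p\gamma)K_1\ge C_0+1,\qquad K_1>\sup_{t\ge3}t^{p\gamma-1}(|\ell(t)|+R_0). \tag{7.1}$$

*Inner region: $y_0\le y\le c_1L$.* Here $L^{-p}\le y^{-p}$ and $y/t\le y^{-\alpha/2}$. By (Q2) and (Q3),
$$\mathcal N\ge(K_3-C)L^{-q}+(2c_1K_2-CK_1-C)y^{-q}-C_{K_1,K_2}\,y^{-2p}.$$
Since $2p>q$, this is nonnegative once $K_2$, then $y_0$, then $K_3$ are large.

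*Outer region: $\eta:=y/L\ge c_1$.* Here $2b=-y/t+O(L^{-\alpha/2})$ and $L^{-p}y/t=L^{-q}\eta$. Hence
$$L^q\mathcal N\ge K_3+\big((1-p\gamma)K_1-C_0\big)\eta-K_2\eta^{1-p}-C_{K_1,K_2}\ge K_3-C'_{K_1,K_2}. \tag{7.2}$$
So $Z_+$ is a supersolution for large $K_3$.

*The subsolution.* To make it vanish at $y_0$, multiply $Z_-$ by $\psi=1-y_0/y$. Then
$$\frac{\mathcal L(\psi Z_-)}{Z_-}\le-\psi\mathcal N-\psi'\Big(2b-\frac2y-2G_y-\ell'\Big).$$
In the inner region the last bracket is at least $2c_1y^{-\alpha/2}-C_{K_1,K_2}y^{-p}$, which is nonnegative for large $y_0$.

Choose $t_0$ with $c_1t_0^\gamma\ge2y_0$. In the outer region we then have $\psi\ge\frac12$. There the last term is $O(L^{-2-\alpha/2})=O(L^{-q})$, with a constant independent of $K_3$. By (7.2), $\psi Z_-$ is a subsolution for large $K_3$.

*Initial ordering.* By (Q2),
$$\log Z_\pm(t_0,y)=-\frac{y^2}{4t_0}\pm K_1t_0^{-p\gamma}y+o(y)\qquad(y\to\infty).$$
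Together with (2.6) and (7.1), this gives $z\ge cZ_-$ in case (i) and $z\le CZ_+$ in case (ii), at $t=t_0$.

*Conclusion of (i).* Comparison gives $z\ge c\psi Z_-$. Evaluate at $y=2y_0$ and use (Q4) and (1.2):
$$ce^{\ell-D-K_3h}\le u(t,2t-\ell+2y_0)\le Ce^{-\lambda(d-\ell)} .$$

*Conclusion of (ii).* On the lateral boundary, $z(t,y_0)\le Me^{y_0-\ell}\le Ce^{-D}\le CZ_+(t,y_0)$. Comparison gives $z\le CZ_+$. By (Q2), (Q4) and the definition of $G$, for large $t$ and all $y\ge y_0$,
$$u(t,2t-\ell+y)\le C\exp(\ell-D-\lambda y+K_3h).$$
If $\ell-d\ge y_0$, take $y=\ell-d$, where $u\ge\delta$. Otherwise the claim follows from $\ell\ge D$ and $h\ge1$.

In both cases, bounded times are covered by increasing $C$. ∎

## 8. Proof of Theorem 3

Now $A$ is again the tail constant of $\phi$.

### The upper bounds in (a) and (b)

Since $z$ is bounded, $d$ is bounded below. Take the constant function $\ell=\inf d$. Let $A'>MA$, or $A'>A$ if (S) holds. By Lemma 5.1, $V_\ell\le A'y^{-\alpha}$ for large $t$ and $y$.

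Proposition 7.1(i) gives $\lambda d\le D_{A'}+Ch$. Let $t\to\infty$, and then let $\lambda\uparrow1$ and $A'$ decrease to $MA$ or $A$ respectively.

### The lower bound in (a) and (b)

This step does not use (S). We construct a corrector $\Psi$ which expresses that the average density behind the front is at least $1$.

Fix $A'<A$, and put $W=A'y^{-\alpha}$ and $w=-W'$. By the upper bound, we can choose $\ell=D_{A''}+C\ge\max\{d,D_{A'}\}$ with $A''$ large. Let $U(t,y)=u(t,2t-\ell+y)$, so that $\delta\le U\le M$ for $y\le0$. Define
$$\Psi(t,y)=\int_0^\infty w(y+s)\log U(t,-s)\,ds .$$
Then $|\partial_y^k\Psi|\le Cy^{-\alpha-k}$. Equation (1.1) gives
$$(\log U)_t\ge\partial_y\big[(\log U)_y+(2-\ell')\log U\big]+1-V_\ell ,$$
and the bracket is bounded on $y\le0$. Put $w^y=w\mathbf 1_{(y,\infty)}$. One integration by parts yields
$$\Psi_t\ge W(y)-\int_{\mathbb R}(w^y*\phi)(s)\,U(t,y-s)\,ds-Cy^{-1-\alpha}. \tag{8.1}$$

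Fix $\epsilon>0$ with $A'(1-\epsilon)^{-1-\alpha}<A$. For large $y$ and $s\ge y/2$,
$$(w^y*\phi)(s)\le w((1-\epsilon)s)+W(y)\sup_{x\ge\epsilon s}\phi(x)\le\phi(s).$$
Also $\int_{-\infty}^{y/2}w^y*\phi\le W(y)\Phi(y/2)\le Cy^{-2\alpha}$. So the integral in (8.1) is at most $V_\ell(t,y)+Cy^{-2\alpha}$, and
$$V_\ell+\Psi_t\ge W-Cy^{-q}.$$
Proposition 7.1(ii) gives $\lambda d\ge D_{A'}-(1-\lambda)\ell-Ch$. Divide by $D_A$, let $t\to\infty$, and then let $\lambda\uparrow1$ and $A'\uparrow A$. This proves (a) and (b).

### Part (c)

Let $W=Ay^{-\alpha}$ and $D=D_A$. By (5.2) and the hypothesis on $\Phi$, there are $C_2,y_2$ such that
$$|V(t,X+y)-W(y)|\le C_2y^{-q}+Ce^{-ct}\qquad(y\ge y_2).$$
Since $q>\alpha$, we may assume that both functions $W\pm C_2y^{-q}$ decrease on $[y_2,\infty)$. For $y\le y_2$ we have $V(t,X+y)\ge\delta\Phi(y_2)>0$. Consequently, for large $y$,
$$\ell\le d\ \Longrightarrow\ V_\ell\le W+C\mathcal E,\qquad\qquad \ell\ge d\ \Longrightarrow\ V_\ell\ge W-C\mathcal E. \tag{8.2}$$

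Let $k$ be the least concave majorant of $|d-D|$ on $[2,\infty)$. By part (b), $k\le Ct^{1-p\gamma}$. Being nonnegative and concave, $k$ is nondecreasing. Put $\tilde k(t)=\int_t^{t+1}k$. For $t\ge3$, this function is $C^1$ and satisfies
$$0\le\tilde k'\le\frac{k(t)}{t-2}\le CL^{-p},\qquad k\le\tilde k\le k+C .$$

By (8.2), Proposition 7.1(i) applies with $\ell=D-\tilde k$, and Proposition 7.1(ii) applies with $\ell=D+\tilde k$ and $\Psi=0$. Taking $\lambda=\frac34$ gives
$$\tfrac34\big(\tilde k\pm(d-D)\big)\le\tilde k+Ch.$$
Hence
$$|d-D|\le\tfrac13k+Ch\qquad\text{on }[2,\infty).$$
The right side is concave, so the minimality of $k$ gives $k\le\frac13k+Ch$. Therefore $|d-D|\le k\le Ch$, which is (c). ∎
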